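\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\simpl}{simpl}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\barrier}{barrier}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}
\DeclareMathOperator{\step}{step}
\DeclareMathOperator{\open}{open}
\DeclareMathOperator{\keep}{keep}
\DeclareMathOperator{\poly}{poly}

\title{The Fr\'echet distance with one \texorpdfstring{$c$}{c}-packed curve:\\ linear in the input and sublinear in \texorpdfstring{$1/\varepsilon$}{1/epsilon}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $(1+\varepsilon)$-approximations of the Fr\'echet distance between a $c$-packed curve and a general curve with $N$ vertices in total. The best previous running time is $O(\frac{cN}{\varepsilon}\log\frac N\varepsilon)$. Our algorithm takes $O(cN(\varepsilon^{-1/2}\log\frac1\varepsilon+\log\log c))$ time in the plane and $O(cN(\varepsilon^{-2/3}\log\frac1\varepsilon+\log\log c))$ time in~$\mathbb R^3$. In every fixed dimension it is linear in~$N$, and the exponent of $1/\varepsilon$ is less than one. We also show that a smaller exponent than $2/3$ in~$\mathbb R^3$ would give an exponential improvement over exhaustive search for the satisfiability of Boolean formulas. Barring such an improvement, the problem with one $c$-packed curve is strictly harder than the problem with two.
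\end{abstract}

\section{Introduction}

A person walks along one curve and a dog walks along another. They may choose their speeds, but neither may turn back. The Fr\'echet distance between the curves is the length of the shortest leash that lets both finish. Alt and Godau~\cite{AG} showed how to compute it in nearly-quadratic time for polygonal curves. Reductions from satisfiability~\cite{Bri,BOS} show that a much faster algorithm, even an approximate one with a factor below three, would also speed up CNF-SAT.

Faster algorithms exist for realistic inputs. A curve is $c$-packed if its length inside every ball is at most $c$ times the radius of the ball. For two $c$-packed curves with $N$ vertices in total, Driemel, Har-Peled and Wenk~\cite{DHW} gave a $(1+\varepsilon)$-approximation in $O(cN/\varepsilon+cN\log N)$ time. Bringmann and K\"unnemann~\cite{BK} reduced the first term to $O(\frac{cN}{\sqrt\varepsilon}\log^2\frac1\varepsilon)$, which matches a reduction of Bringmann~\cite{Bri} in dimensions $d\ge5$. Blank, Driemel, Har-Peled and Richter~\cite{BDHR} recently removed the second term.

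Gudmundsson, Mai and Wong~\cite{GMW} showed that nearly-linear time is still possible when only one of the curves is $c$-packed. If that curve has $n$ vertices and the other has $m$, their running time for constant~$\varepsilon$ is $O(c^3(n+m)\log^{2d+1}(n)\log m)$. Conradi, van der Hoog, van der Horst and Ophelders~\cite{CHHO} improved this to $O(d\,\frac{cN}{\varepsilon}\log\frac N\varepsilon)$, where $N=n+m$. They suggested that the complexity should be the same as for two $c$-packed curves. Two gaps remain between the settings.

\begin{problem}\label{problem:main}
Suppose that only one curve is $c$-packed. Can the Fr\'echet distance be $(1+\varepsilon)$-approximated in $O(N)$ time for constant $c$, $d$ and $\varepsilon$? Can the factor $1/\varepsilon$ be reduced to roughly $1/\sqrt\varepsilon$?
\end{problem}

The answer to the first question is yes. The answer to the second depends on the dimension. Define
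\[
\gamma_2=\frac12,\qquad \gamma_3=\frac23,\qquad \gamma_d=\max\Big\{\frac45,\frac{d-1}{d+1}\Big\}\quad\text{for } d\ge4,
\]
and let $L(\varepsilon)=\log(1/\varepsilon)$ for $d\le3$ and $L(\varepsilon)=\log^{O(1)}(1/\varepsilon)$ for $d\ge4$. Our main result, Theorem~\ref{theorem:main}, is a $(1+\varepsilon)$-approximation in every fixed dimension $d\ge 2$ with running time
\[
O\big(cN\,(\varepsilon^{-\gamma_d}L(\varepsilon)+\log\log c)\big).
\]
So in the plane the second answer is yes. In $\mathbb R^3$, Theorem~\ref{theorem:hard3} shows that any polynomial improvement on $cN\varepsilon^{-2/3}$ would solve satisfiability for formulas with $k$ variables and size $s$ in $2^{(1-\Omega(1))k}\poly(s)$ time. Unless that is possible, the exponent $2/3$ is optimal in $\mathbb R^3$, and the second answer is no for all $d\ge3$. Theorem~\ref{theorem:hardd} shows that the factor $1/\varepsilon$ of~\cite{CHHO} cannot be improved polynomially by an algorithm whose running time is polynomial in $d$, unless Orthogonal Vectors has a strongly subquadratic algorithm. We do not know whether our exponents are optimal for $d=2$ or for fixed $d\ge4$.

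The idea behind the algorithm is as follows. The distances between a short piece of the $c$-packed curve and a short piece of the other curve are essentially one-dimensional. Bringmann and K\"unnemann~\cite{BK} process such a pair in time nearly linear in the size of both pieces. We cannot afford this, since a general curve may return to the same piece many times. Instead, we cut the general curve only where it is within leash length of all of the piece, or of none of it. At these cuts, one point describes everything that is reachable on the piece. Between two cuts, either the problem is one-dimensional, or the general curve travels far while staying close to a sphere around the piece. In dimensions two and three, the latter can only happen for a few pieces at once.

\subsection{Related work}

We use several earlier ideas. The projection to one dimension is due to Bringmann and K\"unnemann~\cite{BK}. Greedy walks through prefix minima of one-dimensional curves appear in~\cite{BK} and in the work of van der Horst, van Kreveld, Ophelders and Speckmann~\cite{HKOS}. Lemma~\ref{lemma:count} is a variant of the free space bound of Conradi et al.~\cite{CHHO}. De Berg, Mehrabi and Ophelders~\cite{BMO} study Fr\'echet queries with segments of a fixed direction, and Lemma~\ref{lemma:segment} uses a simple structure of this kind. Blank et al.~\cite{BDHR} turn a constant-factor approximation into a $(1+\varepsilon)$-approximation at constant overhead, as we do in Section~\ref{section:final}. Their linear-time constant-factor approximation is analysed for two $c$-packed curves, and ours uses a different method.

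The setting with one $c$-packed input has also been studied for the discrete Fr\'echet distance by van der Hoog, Rotenberg and Wong~\cite{HRW}, and for map matching by Deryckere, Gudmundsson, van Renssen and Wong~\cite{DGRW}. For two general curves, Huang, Wang and Zhang~\cite{HWZ} recently obtained a constant-factor approximation in near-linear time.

Hardness results for the Fr\'echet distance are usually stated under the Strong Exponential Time Hypothesis. A refutation of the Exponential Time Hypothesis, and hence of the strong version, was announced in October 2026~\cite{OAI}. We therefore state our hardness results as reductions, and we start the main one from general formulas. Abboud and Bringmann~\cite{AB} first reduced formula satisfiability to the Fr\'echet distance. Spreading gadgets along a circle to make a curve $c$-packed goes back to Bringmann~\cite{Bri}.

\subsection{Notation}

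We work in the real RAM. We assume $0<\varepsilon<\frac12$ and $c\ge4$. The dimension $d\ge2$ is fixed, except in Section~\ref{section:hardd}. We write $|\cdot|$ for the Euclidean norm and $B(o,\rho)$ for the closed ball with centre $o$ and radius $\rho$.

The $c$-packed curve is $P=p_1\ldots p_n$ and the general curve is $Q=q_1\ldots q_m$. We view them as piecewise linear maps on $[1,n]$ and $[1,m]$, and write $P[x,x']$ for a subcurve. Lengths are counted with multiplicity. We draw the parameter of $Q$ vertically and call it \emph{time}.

A point $(x,y)$ is \emph{$\rho$-free} if $|P(x)-Q(y)|\le\rho$. A \emph{$\rho$-path} is a path of $\rho$-free points that is non-decreasing in both coordinates. The Fr\'echet distance $r^*=d_F(P,Q)$ is the least $\rho$ for which a $\rho$-path joins $(1,1)$ to $(n,m)$. The $\rho$-free points of a pair of edges form a convex set~\cite{AG}, and we refer to this as \emph{convexity}. A $(1+\varepsilon)$-approximation is a number in $[r^*,(1+\varepsilon)r^*]$.

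\section{Decision algorithm}\label{section:decision}

In this section we build a fuzzy decider. Given $r>0$ and $0<\eta\le\frac1{200}$, it reports either $(i)$~$r^*\le(1+41\eta)r$ or $(ii)$~$r^*>(1-\eta)r$. We scale the input so that $r=1$. We set $\gamma=\gamma_d$ and $R=1+40\eta$, and we fix a length $\ell\in[\eta^\gamma/16,\eta^\gamma/8]$. Note that $\ell\le\frac18$ and $\ell^2\le\eta$.

First we simplify $P$ and cut it into pieces (Section~\ref{section:simplification}). Next we divide the parameter space into boxes (Section~\ref{section:boxes}) and show how to solve three kinds of boxes (Section~\ref{section:critical}). Finally we assemble the decider (Section~\ref{section:fuzzy}).

\subsection{Simplification}\label{section:simplification}

\begin{fact}[\cite{DHW}]\label{fact:simplification}
Let $\mu>0$. Scan $P$, keeping its first vertex, then repeatedly the first vertex at distance at least $\mu$ from the previously kept one, and finally its last vertex. The resulting curve $\simpl(P,\mu)$ is $6c$-packed, it is within Fr\'echet distance $\mu$ of $P$, and all its edges but the last have length at least $\mu$.
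\end{fact}

Let $K=\simpl(P,\eta)$, parametrised by arc length. For the rest of Section~\ref{section:decision}, free points and paths refer to $K$ and $Q$. It suffices to decide whether $d_F(K,Q)\le R$ or $d_F(K,Q)>1$.

We cut $K$ into \emph{pieces} greedily. If the next edge is longer than $\ell$, it forms a piece by itself. Otherwise we take the longest run of edges of total length at most $\ell$, and call it a \emph{short} piece. A short piece has $O(\ell/\eta)$ vertices. We state the next lemma in a form that can be reused in Section~\ref{section:constant}.

\begin{lemma}\label{lemma:count}
Let $0<\ell\le1$. Let a $6c$-packed curve $K$ be cut into $k$ pieces, each of which is a segment or has length at most $\ell$, so that any two consecutive pieces have total length at least $\ell$.
\begin{enumerate}[a)]
\item A ball of radius $\rho$ meets $O(c(1+\rho/\ell))$ pieces.
\item Let $Q'$ be a curve with $m'$ vertices that is within Fr\'echet distance $7$ of a subcurve of $K$. Then there are $O(c(k+m'/\ell))$ pairs of a piece and an edge of $Q'$ at distance at most $2$.
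\end{enumerate}
\end{lemma}

\begin{proof}
Assume $k\ge2$. A piece that meets the ball, together with one neighbour, contains a subcurve of length~$\ell$ inside the concentric ball of radius $\rho+\ell$. Each part of $K$ is used at most three times, which proves (a).

By (a), an edge of length less than $28$ lies in $O(c/\ell)$ pairs. Now let $s\ge28$, and consider a ball of radius~$2s$. An edge of $Q'$ of length at least $s$ that meets the ball contains a segment of length $s$ in the concentric ball of radius $3s$. This segment is matched to a subcurve of $K$ of length at least $s-14\ge s/2$, which lies in the concentric ball of radius $4s$. These subcurves do not overlap, so there are $O(c)$ such edges. Similarly, $O(c)$ pieces of length at least $s$ meet the ball. Charge each pair whose edge has length at least $28$ to its shorter member. Taking $s$ to be the maximum of $28$ and the length of that member shows that it is charged $O(c)$ times.
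\end{proof}

For each scale $\lambda=\ell,\ell/2,\ell/4,\ldots$, we cut every short piece at the multiples of $\lambda$ from its start, and call the resulting subcurves \emph{$\lambda$-parts}. The $\ell$-parts are the short pieces, and each $\lambda$-part has one or two children at scale $\lambda/2$. The \emph{anchor} of a part is its first point. A $\lambda$-part with more than two edges contains a whole edge of $K$ other than the last, so it has $\lambda\ge\eta$. We only ever construct such parts and their children.

Each short piece has at most one $\lambda$-part of length less than $\lambda$. So packedness and Lemma~\ref{lemma:count}a imply that
\begin{equation}\label{eq:anchors}
\text{a ball of radius $\rho$ contains the anchors of $O(c(1+\rho/\lambda))$ $\lambda$-parts.}
\end{equation}

\subsection{Boxes}\label{section:boxes}

A \emph{box} $\pi\times J$ is the rectangle $[x_0,x_1]\times[y_0,y_1]$ spanned by a subcurve $\pi=K[x_0,x_1]$ and a time interval $J=[y_0,y_1]$. Its \emph{rows} are given by the sets $J\cap[j,j+1)$ for integers $j$. Its \emph{size} is $b=1+|J\cap\mathbb Z|$, which does not depend on $\pi$.

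\begin{definition}\label{definition:solve}
The input to a box is a sorted list of $1$-free points, called \emph{sources}: at most one per row on the left side, and at most one on the bottom side. To \emph{solve} the box is to output a sorted list of $1$-free \emph{exits} on the right side, at most one per row, and at most one \emph{top point} on the top side, such that:
\begin{enumerate}[a)]
\item every output point is reached from a source by an $R$-path;
\item every point of the right side that is reached from a source by a $1$-path is reached from an exit by a vertical $1$-path;
\item if a point of the top side is reached from a source by a $1$-path, then the top point exists and is not to the right of it.
\end{enumerate}
\end{definition}

By convexity, if two $1$-free points lie in the same row of a vertical line, then a $1$-path joins them. So we may always discard all but the lowest exit in a row. Similarly, suppose we have $O(b)$ closed intervals on the right side that contain every point reached by a $1$-path, and only points reached by $R$-paths. Then the lowest $1$-free point of these intervals in each row gives valid exits. A box in which $\pi$ has at most two edges is solved in $O(b)$ time by the propagation of Alt and Godau~\cite{AG}.

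Let $\pi$ be a $\lambda$-part with anchor $o$. A time $y$ is \emph{full} for $\pi$ if $|Q(y)-o|\le1-2\lambda$, and \emph{empty} if $|Q(y)-o|\ge1+2\lambda$. At a full time every point of $\pi$ is $1$-free, and at an empty time none is. A time that is full or empty for $\pi$ is also full or empty, respectively, for its children, since their anchors are within $\lambda/2$ of~$o$.

We can split a box in two ways.
\begin{itemize}
\item \emph{At a point of $\pi$.} Give the bottom source to a half that contains it. Solve the left half, and use its exits as the left sources of the right half. Return the exits of the right half and the leftmost top point. This is correct by property (b) of the left half.
\item \emph{At a full or empty time.} Solve the lower half. If the time is full, its top point is $1$-free and becomes the bottom source of the upper half. By property (c), it reaches every point at that time that a $1$-path can reach. If the time is empty, no $1$-path crosses it, and the upper half has no bottom source. Return the exits of both halves and the top point of the upper half.
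\end{itemize}
If all times in $J$ are empty, there is nothing to output. If all are full, we return the exit level with the lowest source and the top point above the leftmost source.

\subsection{Solving critical boxes}\label{section:critical}

Call $\pi\times J$ \emph{critical} if no time in the interior of $J$ is full or empty. Then $Q(J)$ lies in the \emph{shell} $\{z:\big||z-o|-1\big|\le2\lambda\}$. By Pythagoras,
\begin{equation}\label{eq:chord}
\text{a segment contained in the shell has length at most } 2\sqrt{8\lambda}<6\sqrt\lambda .
\end{equation}
A critical box is \emph{narrow} if $Q(J)\subseteq B(Q(y_0),6\eta/\lambda)$, and \emph{wide} otherwise.

\subsubsection{Narrow boxes}

\begin{lemma}\label{lemma:projection}
Let $\pi\times J$ be narrow, and let $u$ be a unit vector within $\eta/\ell$ of the unit vector from $o$ towards $Q(y_0)$. Put $f(x)=-\langle K(x)-o,u\rangle$. Then $f(x)+|Q(y)-o|$ differs from $|K(x)-Q(y)|$ by at most $18\eta$ throughout the box.
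\end{lemma}

\begin{proof}
Write $Q(y)-o=\rho v$ with $|v|=1$, and let $w=K(x)-o$. Then $\rho\ge\frac34$ and $|w|\le\lambda$. By Pythagoras, $|K(x)-Q(y)|$ exceeds $\rho-\langle w,v\rangle$ by between $0$ and $\lambda^2/(2(\rho-\lambda))\le\eta$. Moreover, $|v-u|\le2|Q(y)-Q(y_0)|/\rho+\eta/\ell\le17\eta/\lambda$. So $|\langle w,v-u\rangle|\le17\eta$.
\end{proof}

For an interval $[x_0,x_1]$ and a value $h$, let $\first(h)$ be the least $x\in[x_0,x_1]$ with $f(x)\le h$. Let $\barrier(h)$ be the maximum of $f$ on $[x_0,\first(h)]$, or $\infty$ if there is no such $x$. A \emph{range query} asks for one of these values, for its mirror image measured from $x_1$, or for the minimum or maximum of $f$ on the interval. In higher dimensions we answer range queries by ray shooting.

\begin{fact}[\cite{AM}]\label{fact:ray}
Let $d\ge4$ and $\delta>0$ be fixed. An intersection of $k$ halfspaces in $\mathbb R^d$ can be preprocessed in $O(k^{\lfloor d/2\rfloor+\delta})$ time so that the first facet hit by a ray from an interior point is found in $\log^{O(1)}k$ time.
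\end{fact}

\begin{lemma}\label{lemma:range}
After $O(n\eta^{-\gamma})$ preprocessing time, for any narrow box we can choose $u$ as in Lemma~\ref{lemma:projection} so that range queries on subintervals of the box take $O(L(\eta))$ time.
\end{lemma}

\begin{proof}
Build a balanced binary tree on the vertices of each short piece. A range query reduces to finding the minimum or maximum of $\langle\cdot,u\rangle$ in $O(\log(1/\eta))$ nodes.

For $d\le3$, take a grid of $O((\ell/\eta)^{d-1})$ unit vectors that approximates every unit vector to within $\eta/\ell$. Store the minimum and maximum for every node and every grid vector, and choose $u$ from the grid by binary search. As $\gamma=1-1/d$, this takes $O(n(\ell/\eta)^{d-1})=O(n\eta^{-\gamma})$ time.

For $d\ge4$, use the exact direction. In a node whose vertices $p$ have centroid $\bar p$, the maximum of $\langle p,u\rangle$ is found by shooting a ray from the origin in direction $u$ in $\bigcap_p\{z:\langle p-\bar p,z\rangle\le1\}$. If the ray hits nothing, all the values are equal. By Fact~\ref{fact:ray}, a piece with $k$ vertices costs $O(k^{(d+1)/2})$ time. The total is $O(n(\ell/\eta)^{(d-1)/2})$, which is $O(n\eta^{-\gamma})$ because $\gamma\ge\frac{d-1}{d+1}$.
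\end{proof}

\begin{lemma}\label{lemma:narrow}
A narrow box of size $b$ can be solved in $O(bL(\eta))$ time.
\end{lemma}

\begin{proof}
Let $g(y)=1+18\eta-|Q(y)-o|$ and $G=\{(x,y):f(x)\le g(y)\}$. By Lemma~\ref{lemma:projection}, $G$ contains all $1$-free points of the box and only $R$-free points. In this proof, ``reaches'' refers to monotone paths in $G$. We compute the leftmost reachable point of the top side, and all reachable points of the right side. A bottom source $(x,y_0)$ is a left source of the smaller box $[x,x_1]\times J$. We treat that box separately and merge the results, so we may assume that all sources are on the left side. The function $g$ is concave on each edge of $Q$, so it is monotone between $O(b)$ \emph{breakpoints}.

First, we characterise survival. Let $(x_0,s)\in G$ and $s\le y$. Let $s=t_0<\dots<t_k=y$ consist of $s$, $y$ and the breakpoints between them, and let $M_i=\max_{j\le i}g(t_j)$. We claim that $(x_0,s)$ reaches time $y$ if and only if
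\begin{equation}\label{eq:survive}
\barrier(g(t_i))\le M_i\qquad\text{for } i=1,\ldots,k,
\end{equation}
and that in this case the leftmost point it reaches at time $y$ is $a=\first(\min_{[s,y]}g)$.

By time $t_i$, any path has crossed $[x_0,\first(g(t_i))]$. So \eqref{eq:survive} is necessary, and no path ends to the left of~$a$. Conversely, assume \eqref{eq:survive}. Let $I_i$ be the longest prefix of $[x_0,a]$ on which $f\le M_i$, and let $\xi_i$ be the first minimiser of $f$ on $I_i$. Then $\first(g(t_i))\in I_i$, also for $i=0$, so $f(\xi_i)\le g(t_i)$. Consider the path that moves right to $\xi_i$ at time $t_i$ and then waits until $t_{i+1}$. It only moves when $M_i=g(t_i)$, so its moves lie in $G$. If $g$ increases on $[t_i,t_{i+1}]$, waiting stays in $G$. Otherwise $\xi_{i+1}=\xi_i$, so $f(\xi_i)\le g(t_{i+1})$ and again waiting stays in $G$. The path ends at $\xi_k\le a$, which proves the claim.

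Second, we find all surviving starting points at once. Let $t_0<\dots<t_k$ be the ends and breakpoints of any time interval. Let $D_j$ be the largest value $\barrier(g(t_i))$ with $i\ge j$ that exceeds all of $g(t_j),\ldots,g(t_i)$, or $-\infty$ if there is none. Thus $D_j$ equals $\max\{D_{j+1},\barrier(g(t_j))\}$ if this exceeds $g(t_j)$, and equals $-\infty$ otherwise. By the claim, for $s\in[t_{j-1},t_j]$ the point $(x_0,s)$ reaches time $t_k$ if and only if $g(s)\ge\max\{f(x_0),D_j\}$. So one \emph{scan}, with $O(k)$ range queries, finds all such $s$ as $O(k)$ intervals. With both axes reversed, a \emph{mirrored scan} finds all $y\in[t_0,t_k]$ such that $(x_1,y)$ is reached from some point at time $t_0$.

Third, we compute the top point. Scan $J$, and let $(x_0,s)$ be the latest source that reaches time $y_1$, if there is one. By the claim, the top point is at $\first(\min_{[s,y_1]}g)$.

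Fourth, we compute the right side. Call a time $w$ \emph{high} if $g(w)\ge\max f$, so that the whole line at time $w$ lies in $G$. Call it \emph{occupied} if it is high and some source reaches it. At an occupied time the first minimiser of $f$ is reached, since the leftmost reachable point is a value of $\first$.

The high times form $O(b)$ closed intervals, which we process in order. Let $w'$ be the start of one of them, and let $w$ be the end of the previous one. Then $w'$ is occupied if and only if a source in $[w,w']$ reaches time $w'$, or $w$ is occupied and $g\ge\min f$ on $[w,w']$. For the first interval we put $w=y_0$ and use only the first condition. Within an interval, the occupied times are those from its first occupied time or first source onwards. So one scan per gap determines all occupied times.

Finally, $(x_1,y)$ is reached from a source if and only if there is a last high time $w\le y$, this time is occupied, and $(x_1,y)$ is reached from some point at time $w$. These conditions are necessary, because a path from the left side to $(x_1,y)$ crosses the maximum of $f$ at a high time. For sufficiency, a source reaches the first minimiser of $f$ at time $w$. By the mirrored claim, $(x_1,y)$ is reached from a point at time $w$ that is at or to the right of the last minimiser. The line at time $w$ joins these two points. So one mirrored scan per gap finds the reachable part of the right side. In total we use $O(b)$ range queries.
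\end{proof}

\subsubsection{A single edge in the plane}

\begin{lemma}\label{lemma:segment}
Let $d=2$. After $O(n\eta^{-1/2}\log(1/\eta))$ preprocessing time, we can solve in $O(\log(1/\eta))$ time any wide box $\pi\times J$ in which $\pi$ has more than two edges, $J$ contains no integer, and each end of $J$ is full or empty.
\end{lemma}

\begin{proof}
Here $Q(J)$ is a segment. If $y_1$ is empty, no top point is needed. If it is full, then by convexity we can take the point above the leftmost source. If there is a bottom source, then $y_0$ is full and $(x_1,y_0)$ is a valid exit. It remains to compute the exit for a single left source $(x_0,s)$.

Write $Q(y)=o+\tau(y)e_1+he_2$, where $(e_1,e_2)$ is orthonormal, $\tau$ is increasing and $0\le h\le2$. Fix $O(\lambda/\eta)$ orthonormal frames such that every frame is within a rotation by $\eta/\lambda$ of one of them. Replace $(e_1,e_2)$ by such a frame, and round $h$ down to a multiple of $\eta$. Rotating the segment about $o$ has the same effect on distances as rotating $\pi$ back, so all distances in the box change by at most $2\eta$. It therefore suffices to find the points of the right side reached with leash length $\rho=1+2\eta$ for the rounded segment.

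Let the $i$-th of the $k$ vertices of $\pi$ be $o+\xi_ie_1+\zeta_ie_2$. It is within $\rho$ of the rounded line for $\tau\in[\sigma_i^-,\sigma_i^+]$, where $\sigma_i^\pm(h)=\xi_i\pm\sqrt{\rho^2-(h-\zeta_i)^2}$. Call $h$ \emph{passable} if all these intervals exist and $\sigma_i^-\le\sigma_j^+$ for all $i\le j$. By convexity, $(x_1,y)$ is reached if and only if there is a non-decreasing sequence from $\tau(s)$ to $\tau(y)$ that visits the intervals in order. This holds if and only if
\[
h\text{ is passable},\qquad \tau(s)\le\min_i\sigma_i^+,\qquad\text{and}\qquad\max\{\tau(s),\max_i\sigma_i^-\}\le\tau(y)\le\sigma_k^+ .
\]
Every $h\le\frac12$ is passable, since then all the intervals contain $0$. For $h\ge\frac12$ the intervals shrink as $h$ grows. So for each frame, a binary search finds the largest passable multiple $h^*$ of $\eta$ in $O(k\log(1/\eta))$ time. The graphs of the $\sigma_i^-$ on $[0,h^*]$ are translates of one strictly convex function, so any two cross at most once. Their upper envelope thus has $O(k)$ arcs and is computed in $O(k\log k)$ time. The same holds for the lower envelope of the $\sigma_i^+$. A query is then answered by binary search.

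At each scale, the parts with more than two edges have $O(n)$ vertices in total. Summing $O(n\frac\lambda\eta\log\frac1\eta)$ over the scales gives the preprocessing time.
\end{proof}

\subsubsection{Wide boxes in higher dimensions}

\begin{fact}[Section~3 of~\cite{BK}]\label{fact:bk}
Let $\delta>0$ and $0<\eta\le\frac14$. Take two polygonal curves with $k$ vertices in total, each staying within $\delta\sqrt\eta/2$ of its first vertex. Suppose we are given an entry interval on each edge of the left and bottom sides of their parameter space. In $O(k\log^2(1/\eta))$ time one can compute an interval on each edge of the right and top sides, such that these intervals contain all points reached from the entry intervals by $\delta$-paths, and only points reached by $(1+\eta)\delta$-paths.
\end{fact}

\begin{lemma}\label{lemma:wide}
Let $d\ge4$ and let $\pi$ be a short piece. A wide box $\pi\times J$ of size $b$ can be solved in $O(b\log^2(1/\eta))$ time.
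\end{lemma}

\begin{proof}
The length of $Q(J)$ is more than $6\eta/\ell$, and by \eqref{eq:chord} it is at most $6b\sqrt\ell$. Cut it into at most $2b\ell^{3/2}/\eta$ chunks of length at most $6\eta/\ell$. Each chunk spans a narrow box with $\pi$.

We process the chunks in order. For each one, apply Fact~\ref{fact:bk} with $\delta=1+18\eta$ to the one-dimensional curves $f(x)$ and $-|Q(y)-o|$, with $f$ as in Lemma~\ref{lemma:projection}. After reparametrisation, the second curve is polygonal with at most two edges per edge of the chunk. Both curves stay within $4\ell\le\sqrt\eta/2$ of their starting values. By Lemma~\ref{lemma:projection}, every $1$-path is a $\delta$-path for these curves, and every $(1+\eta)\delta$-path for them is an $R$-path. On the top side, we keep the leftmost $1$-free point of the output interval on each edge of $\pi$. By convexity these points reach all points of that side reached by $1$-paths, and they are the entries for the next chunk. After the last chunk, the leftmost of them is the top point.

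Since $\pi$ has $O(\ell/\eta)$ vertices, the total input size is $O(b+b\ell^{5/2}/\eta^2)$. This is $O(b)$, as $\ell\le\eta^{4/5}$.
\end{proof}

\subsection{Fuzzy decider}\label{section:fuzzy}

We now describe how to solve $\pi\times J$, where $\pi$ is a piece or a part, and each end of $J$ is an integer, a full time or an empty time. If $\pi$ has at most two edges, we use the propagation of Alt and Godau. Otherwise we split the box at full and empty times into boxes that are entirely full, entirely empty, or critical. Each edge of $Q$ needs at most four cuts, so the sizes of these boxes sum to $O(b)$. For each critical box $\pi\times J'$ we use the first rule that applies.
\begin{enumerate}
\item If it is narrow, apply Lemma~\ref{lemma:narrow}.
\item If $d\ge4$, apply Lemma~\ref{lemma:wide}.
\item If $d=2$ and $J'$ contains no integer, apply Lemma~\ref{lemma:segment}.
\item Otherwise, split $\pi$ into its children and solve their boxes with $J'$ recursively.
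\end{enumerate}
The condition on the ends of the interval is inherited by $J'$ and by the recursive calls. In particular, Lemma~\ref{lemma:segment} applies in Rule~3. A call takes $O(bL(\eta))$ time, not counting its recursive calls.

Whenever Rule~4 is used, $J'$ contains an integer. For $d=2$ this is due to Rule~3. For $d=3$ it follows from \eqref{eq:chord}, since $6\sqrt\lambda\le6\eta/\lambda$ when $\lambda\le\eta^{2/3}$. We will charge the recursive calls to these integers, using the next lemma.

\begin{lemma}\label{lemma:shells}
Let $d\in\{2,3\}$, let $j$ be an integer time, and let $\eta\le\lambda\le\ell$. The number of $\lambda$-parts $\pi$ that have a wide box $\pi\times J$ with $j\in J$ is $O(c\lambda/\eta)$ for $d=2$, and $O(c\sqrt\lambda/\eta)$ for $d=3$.
\end{lemma}

\begin{proof}
Let $t=\eta/\lambda\le1$ and $z_0=q_j$. If the box is wide, then within $J$ the curve $Q$ leaves $B(z_0,t)$, either after time $j$ or before it. By symmetry, we count the parts for which it does so after time $j$. Let $z_1$ and $z_2$ be the first points after time $j$ at distance $t/2$ and $t$ from $z_0$. They do not depend on $\pi$, and the anchor $o$ satisfies $|o-z_i|^2=1+O(\lambda)$ for $i=0,1,2$. Choose coordinates with $z_0$ at the origin and $z_2=(t,0,\ldots)$. Subtracting the equations for $z_0$ and $z_2$ gives $o_1=t/2+O(\lambda/t)$.

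For $d=2$ we have $\lambda/t\le1$, so $o_2^2=1-t^2/4+O(\lambda/t)$. As $1-t^2/4\ge\frac34$, the anchor lies in one of two fixed balls of radius $O(\lambda/t)$. By \eqref{eq:anchors} there are $O(c/t)=O(c\lambda/\eta)$ such parts.

For $d=3$ we show that $o$ lies in one of two fixed balls of radius $O(\sqrt\lambda/t)$. Then \eqref{eq:anchors} gives $O(c\sqrt\lambda/\eta)$ parts. Since $|o|\le2$, we may assume that $t^2\ge C\lambda$ for a large constant $C$. Write $z_1=(\sigma,H,0)$ with $H\ge0$.

We claim that $H=\Omega(t^2)$, provided that at least one such anchor exists. This is clear if $H>t/4$. Otherwise $t/4\le|\sigma|\le t/2$. Along the first axis, the squared distance to $o$ is a monic quadratic with value $1+O(\lambda)$ at $0$ and at $t$. So its value at $\sigma$ is $1-\sigma(t-\sigma)+O(\lambda)$, where $|\sigma(t-\sigma)|\ge t^2/8$. This value differs from $|o-z_1|^2=1+O(\lambda)$ by at most $3H$. Hence $H\ge t^2/24-O(\lambda)$, which proves the claim.

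Subtracting the equations for $z_0$ and $z_1$ gives $2\sigma o_1+2Ho_2=t^2/4+O(\lambda)$. Thus $o_1$ and $o_2$ lie in fixed intervals of length $O(\lambda/t^2)$. So does $o_3^2=1-o_1^2-o_2^2+O(\lambda)$. Therefore $o_3$ lies in one of two fixed intervals of length $O(\sqrt\lambda/t)$. Since $\lambda/t^2\le\sqrt\lambda/t$, this gives the two balls.
\end{proof}

\begin{theorem}[Fuzzy decider]\label{theorem:decider}
Given $r>0$ and $0<\eta\le\frac1{200}$, one can report either $(i)$~$r^*\le(1+41\eta)r$ or $(ii)$~$r^*>(1-\eta)r$. If $r^*\le6r$, this takes $O(cN\eta^{-\gamma_d}L(\eta))$ time.
\end{theorem}

\begin{proof}
First, we describe the algorithm. If the bottom left corner of the parameter space is not $1$-free, report~$(ii)$. Otherwise it is the only source of the first piece. We process the pieces in order, using the exits of each as the sources of the next. Call an edge of $Q$ \emph{near} a short piece if it comes within distance $2$ of the anchor, and near any other piece if it comes within distance $1$ of that piece. For each piece $\pi$, walk along $Q$ from the sources to find the maximal runs $J$ of near edges that contain a source, and solve each box $\pi\times J$. After the last piece, report~$(i)$ if a vertical $1$-path joins the highest exit to the top right corner, and $(ii)$ otherwise.

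Second, we argue correctness. An edge that is not near $\pi$ has no $1$-free point with $\pi$, so no $1$-path leaves a run while it is in $\pi$. By induction, properties (a) and (b) of Definition~\ref{definition:solve} hold for the box spanned by all of $Q$ and the pieces processed so far. So we report $(i)$ only if $d_F(K,Q)\le R$, and we always do so if $d_F(K,Q)\le1$. Now use $d_F(P,K)\le\eta$.

Third, we analyse the running time. Preprocessing takes $O(n\eta^{-\gamma}L(\eta))$ time by Lemmas~\ref{lemma:range} and~\ref{lemma:segment}. If $r^*\le6$, then $d_F(K,Q)\le7$. So by Lemma~\ref{lemma:count}b, the initial boxes have total size $O(c(n+m/\ell))$.

It remains to bound the recursive calls, which only occur for $d\le3$. Each use of Rule~4 on $\pi\times J'$ makes at most two calls, each of size at most $2|J'\cap\mathbb Z|$. For a fixed part $\pi$, the intervals $J'$ have disjoint interiors, so each integer lies in at most two of them. Sum Lemma~\ref{lemma:shells} over all integer times and over the geometrically decreasing scales. The recursive calls have total size $O(cm\ell/\eta)$ for $d=2$ and $O(cm\sqrt\ell/\eta)$ for $d=3$. Both bounds are $O(cm\eta^{-\gamma})$.
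\end{proof}

\section{Optimisation algorithm}\label{section:optimisation}

In Section~\ref{section:constant} we approximate $r^*$ to within a constant factor, in time linear in $N$. In Section~\ref{section:final} we refine this estimate with the fuzzy decider. Free points and paths now refer to $P$ and $Q$ again.

\subsection{Approximating to within a constant factor}\label{section:constant}

Our approach is to walk along both curves once, lengthening the leash whenever we are stuck, without ever restarting. The next lemma shows that earlier choices cannot put us far from the optimal walk.

\begin{lemma}\label{lemma:overshoot}
If $x\le x'$ and $d_F(P[1,x],P[1,x'])\le e$, then $P[x,x']$ has diameter at most $10ce$.
\end{lemma}

\begin{proof}
Let $\Delta>0$ be the diameter. We may assume $e>0$, as the case $e=0$ follows by taking limits. Fix a matching of cost at most $e$ between the two prefixes. Put $z_0=x'$ and $z_1=x$. For $i\ge1$, let $z_{i+1}$ be a parameter of the shorter prefix that is matched to the parameter $z_i$ of the longer one. Since the matching is monotone, we can choose $z_{i+1}\le z_i$.

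The subcurves $\sigma_i=P[z_{i+1},z_i]$ do not overlap, and $d_F(\sigma_i,\sigma_{i+1})\le e$. So for $0\le i\le\Delta/(4e)$, the curve $\sigma_i$ has diameter at least $\Delta/2$ and lies in $B(P(x),5\Delta/4)$. Packedness gives $\frac\Delta{4e}\cdot\frac\Delta2\le\frac54c\Delta$.
\end{proof}

\begin{lemma}\label{lemma:explore}
Let $r>0$ and let $(x,y)$ be $r$-free. There is a closed set $Z$ that contains every point reached from $(x,y)$ by an $r$-path, and only points reached by $3r$-paths, with the following property. We can compute the largest coordinates $\hat x$ and $\hat y$ that occur in $Z$, and decide whether $(n,m)\in Z$, in $O(c(1+\hat x-x+\hat y-y))$ time.
\end{lemma}

\begin{proof}
Let $K=\simpl(P[x,n],r)$, parametrised as follows. Let $u<v$ be the parameters of consecutive kept vertices, and let $v'$ be that of the vertex of $P[x,n]$ before $v$. Then $K$ rests at $P(u)$ on $[u,v']$ and moves linearly to $P(v)$ on $[v',v]$. So $K$ and $P$ are within $r$ at every parameter. Let $Z$ be the set reached from $(x,y)$ by $2r$-paths of $K$ and $Q$. It has the stated inclusions.

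We compute $Z$ by the propagation of Alt and Godau, one edge of $K$ at a time, visiting only reachable cells. We construct an edge of $K$ only when its first vertex $u$ is reached. Then $v'$ is reached too, so we scan $O(1+\hat x-x)$ vertices of $P$. The curve $Q[y,\hat y]$ is within Fr\'echet distance $2r$ of a prefix of $K$. Scale so that $r=1$, and apply Lemma~\ref{lemma:count}b with $\ell=1$ and the constructed edges as pieces. This bounds the number of reachable cells as required.
\end{proof}

Applied to $(1,1)$, Lemma~\ref{lemma:explore} gives a \emph{coarse decider} that runs in $O(cN)$ time for every $r>0$. It says yes if $(1,1)$ is $r$-free and $(n,m)\in Z$, in which case $r^*\le3r$. Otherwise it says no, and $r^*>r$.

\begin{lemma}\label{lemma:onepass}
Given a guess $\hat c\ge4$, we can compute a number $E$ in $O(cN)$ time, such that $E=0$ only if $r^*=0$, and such that $r^*\le E\le10^7\hat c^4r^*$ if $\hat c\ge c$.
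\end{lemma}

\begin{proof}
First, we describe the algorithm. Let $\pre(x,y)=d_F(P[1,x],Q[1,y])$ and $\suf(x,y)=d_F(P[x,n],Q[y,m])$. Let $\step(x,y)$ be the least $\rho$ such that a $\rho$-path from $(x,y)$ reaches a point $(x',y')$ with $\lfloor x'\rfloor+\lfloor y'\rfloor>\lfloor x\rfloor+\lfloor y\rfloor$. By convexity it can be computed in constant time, and $\step(x,y)\le\suf(x,y)$.

Start with $(x,y)=(1,1)$ and $E=|p_1-q_1|$. Repeat the following phase until $(x,y)=(n,m)$. Set
\[
r=\max\{\step(x,y),\,40\hat cE\}.
\]
If $r=0$, move to the point $(x',y')$. Otherwise apply Lemma~\ref{lemma:explore}, move to $(\hat x,\hat y)$, and set $E=63\hat cr$.

Every phase increases $\lfloor x\rfloor+\lfloor y\rfloor$, so there are at most $N$ phases. The bounds of Lemma~\ref{lemma:explore} telescope to $O(cN)$, for any guess. If $E=0$ at the end, we have followed a $0$-path. From now on, assume $\hat c\ge c$.

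Second, we show that $\pre(x,y)\le E$ between phases. This is clear at the start and after a phase with $r=0$. In any other phase $E\le r$, so there are $3r$-paths from $(1,1)$ to points $(\hat x,y_1)$ and $(x_1,\hat y)$ of $Z$. The second path passes through a point $(x_0,y_1)$ with $x_0\le x_1\le\hat x$. Both $P[1,x_0]$ and $P[1,\hat x]$ are within $3r$ of $Q[1,y_1]$. By Lemma~\ref{lemma:overshoot}, $P[x_0,\hat x]$ has diameter at most $60cr$. Extending the second path horizontally gives $\pre(\hat x,\hat y)\le3r+60cr\le63\hat cr$. In particular, $r^*\le E$ at the end.

Third, we bound $E$ from above. At the start of a phase, let $(x^*,y)$ lie on an optimal path. The prefixes $P[1,x]$ and $P[1,x^*]$ are within $E+r^*$ of each other. By Lemma~\ref{lemma:overshoot}, the subcurve between $x$ and $x^*$ has diameter at most $10c(E+r^*)$. Hence
\[
\suf(x,y)\le r^*+10c(E+r^*)\le r/2+20cr^* .
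\]
So $r\le\suf(x,y)$ implies $r\le40cr^*$. The condition $r\le\suf(x,y)$ holds in every phase but the last, since otherwise $(n,m)\in Z$. Thus $E\le2520\hat c^2r^*$ at the start of the last phase. In that phase, either $r=\step(x,y)\le\suf(x,y)$ or $r=40\hat cE$. In both cases the final value of $E$ is at most $2520^2\hat c^4r^*\le10^7\hat c^4r^*$.
\end{proof}

\begin{lemma}\label{lemma:constant}
In $O(cN\log\log c)$ time we can either report that $r^*=0$, or find $r_0$ with $r_0<r^*\le6r_0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:onepass} with the guesses $\hat c=4,4^2,4^4,\ldots$ in turn. If $E=0$, report $r^*=0$. Otherwise let $I$ be the least integer with $2^I\ge4\cdot10^7\hat c^4$. Accept the guess if the coarse decider says yes for $E$ and no for $E/2^I$. We stop at the latest when $\hat c\ge c$, so we use $O(\log\log c)$ guesses and $I=O(\log c)$. A binary search over the values $E/2^i$ then finds $r_0$ with the answer no for $r_0$ and yes for $2r_0$. It makes $O(\log\log c)$ calls to the coarse decider.
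\end{proof}

\subsection{Approximating the Fr\'echet distance}\label{section:final}

\begin{theorem}\label{theorem:main}
Let $d\ge2$ be fixed. Given $0<\varepsilon<\frac12$, a $c$-packed curve $P$ and a general curve $Q$ in $\mathbb R^d$ with $N$ vertices in total, one can compute a $(1+\varepsilon)$-approximation of $d_F(P,Q)$ in
\[
O\big(cN\,(\varepsilon^{-\gamma_d}L(\varepsilon)+\log\log c)\big)
\]
time. The algorithm needs to know neither $c$ nor which of the curves is $c$-packed.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma:constant}, and assume $r^*>0$. We maintain an interval $[a,a+w]\subseteq[r_0,6r_0]$ that contains $r^*$, starting with all of $[r_0,6r_0]$. Run Theorem~\ref{theorem:decider} with $r=a+w/2$ and $\eta=w/(1000r_0)$. Then $r^*\le6r$, $\eta\le\frac1{200}$ and $41\eta r\le w/4$. So either answer lets us discard a quarter of the interval. Once $w\le\varepsilon r_0$, we return $a+w$. The values of $\eta$ decrease geometrically to $\Theta(\varepsilon)$, so the last call dominates the running time of the search.

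No step uses the value of $c$. The answer is correct for all curves, because Lemma~\ref{lemma:constant} verifies its output. So we can run both assignments of roles in lockstep, and stop when one of them finishes.
\end{proof}

If both curves are $c$-packed, we can replace Lemma~\ref{lemma:constant} by the $O(cN)$ time constant-factor approximation of~\cite{BDHR}. In the plane this gives $O(cN\varepsilon^{-1/2}\log(1/\varepsilon))$ time, which saves a factor of $\log(1/\varepsilon)$ over~\cite{BDHR}.

\section{Hardness}\label{section:hardness}

Our main reduction starts from the following problem of Abboud and Bringmann~\cite{AB}.

\begin{problem}[Formula-Pair]
We are given a formula $\varphi$ with binary AND and OR gates and $s$ leaves. Each leaf is a literal over one of two groups of variables. We are also given sets $A$ and $B$ of $\nu$ assignments to the first and second group, respectively. Do some $a\in A$ and $b\in B$ together satisfy $\varphi$?
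\end{problem}

Orthogonal Vectors in dimension $D$ is a special case, with $s=2D$. An $O(\nu^{2-\delta}\poly(s))$ time algorithm would decide the satisfiability of formulas with $k$ variables in $O(2^{(1-\delta/2)k}\poly(s))$ time, by listing the assignments to each half of the variables. We know of no such algorithm. We first reduce Formula-Pair to a token game (Section~\ref{section:game}), and then realise the game in $\mathbb R^3$ (Section~\ref{section:hard3}). Section~\ref{section:hardd} treats unbounded dimension.

\subsection{A token game}\label{section:game}

A \emph{board} is an alternating sequence of \emph{valleys} and \emph{walls} that starts and ends with a valley. Each has a label $(l^+,l^-)\in\{0,2,4,6,8\}^2$. A token starts in the first valley. A \emph{program} is a sequence of actions $\open^\pm(k)$ and $\keep^\pm(k)$ with $k\in\{1,3,5,7\}$. The action $\open^\pm(k)$ opens the walls with $l^\pm<k$, and the token may advance through any number of consecutive open walls before they close again. The action $\keep^\pm(k)$ keeps the valleys with $l^\pm<k$, and the game is lost unless the token is in one of them. The game is won if the token ends in the last valley.

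\begin{lemma}\label{lemma:game}
Given $\varphi$ and non-empty sets $A$ and $B$ of any sizes, we can construct a board of size $O(|A|s^3)$ and a program of size $O(|B|s^3)$, in time linear in these bounds, such that the game can be won if and only if some pair satisfies $\varphi$.
\end{lemma}

\begin{proof}
First, we draw $\varphi$ in a rectangular grid with sides at most $2s-1$. Each square is clear, blocked, or labelled by a leaf. The drawing will ensure that $\varphi$ is true if and only if some path of right and up steps, from the bottom left to the top right square, uses only clear squares and true leaves. A leaf is a single square. For an AND gate, place the two rectangles corner to corner along the diagonal, and clear the square to the right of the first one's top right square. For an OR gate, place them in the top left and bottom right corners of a new rectangle, separated by one row and one column, and clear the remaining squares on its border. In both cases, block all other new squares.

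Give the square in column $x\ge0$ and row $x'\ge0$ the \emph{layer} $y=x+x'$ and the \emph{lane} $j=x$. Let $h=O(s)$ be the number of layers. Pad the grid with blocked squares to $\{(y,j):0\le j\le y<h\}$, and number its $D=O(s^2)$ squares layer by layer, starting from $1$. A path is now a sequence of lanes $j_0=0,j_1,\ldots,j_{h-1}$ with increments $0$ or $1$. For $a\in A$, let $\bar a$ consist of the blocked squares, the leaves of the second group, and the leaves of the first group that are false under $a$. Define $\bar b$ symmetrically. Then $(a,b)$ satisfies $\varphi$ if and only if some path avoids $\bar a\cap\bar b$.

Second, we construct the board. We use the following labels.
\begin{center}
\begin{tabular}{cccc|ccccc}
\multicolumn{4}{c|}{walls}&\multicolumn{5}{c}{valleys}\\
odd&even&gate&separator&home&goal&link&cell&marked cell\\\hline
$(0,4)$&$(2,0)$&$(4,2)$&$(4,4)$&$(0,2)$&$(2,0)$&$(4,6)$&$(6,4)$&$(8,4)$
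\end{tabular}
\end{center}
The \emph{track} of $a$ consists of a home, a gate, cells $u_0,\ldots,u_{hD}$, an odd wall and a goal. Between consecutive cells we put an odd wall, a link and an even wall. If square number $\kappa$ has lane $j$ and belongs to $\bar a$, we mark the cell $u_{h\kappa-j}$. The board consists of all tracks, joined by separators.

Third, we construct the program. A \emph{forced step} is the sequence $\open^+(1)$, $\keep^+(5)$, $\open^-(1)$, $\keep^-(5)$. It opens the odd walls, forbids the cells, opens the even walls, and forbids the links. So it moves a token from $u_i$ to $u_{i+1}$. An \emph{optional step} omits $\keep^+(5)$, so the token may also stay in $u_i$. The \emph{round} of $b$ is as follows.
\begin{enumerate}
\item Perform $\open^-(3)$, which opens the gates and the even walls.
\item For $\kappa=1,\ldots,D$, perform $h$ steps. The first of these is optional if square $\kappa$ begins a layer $y\ge1$, and all other steps are forced. Then, if square $\kappa$ belongs to $\bar b$, perform $\keep^+(7)$, which forbids the marked cells.
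\item Perform $\open^+(3)$, which opens the odd and even walls. Then perform $\keep^+(3)$, which keeps only homes and goals.
\end{enumerate}
The program consists of $\open^+(5)$ and $\keep^+(1)$, then all the rounds, and then $\keep^-(1)$ and $\open^+(5)$.

Finally, we argue correctness. The first two actions put the token in a home of our choice. The last two require it to be in a goal, and then take it to the end. A token in a home or goal can wait there through any round. No round opens a separator, and every round ends with the token in a home or goal. So the game can be won if and only if, for some $a$ and $b$, the token can travel from the home of $a$ to its goal during the round of $b$.

Such a token enters $u_0$ in the first action of the round. Let $j_y$ be the number of optional steps that it skips up to and including layer $y$. The possible sequences $(j_y)$ are exactly the paths. After the steps for square $\kappa=(y,j)$, the token is in $u_{h\kappa-j_y}$. As $0\le j_y<h$, this cell is marked if and only if $j_y=j$ and the square belongs to $\bar a$. So the token survives the round if and only if its path avoids $\bar a\cap\bar b$.
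\end{proof}

\subsection{Three dimensions}\label{section:hard3}

\begin{lemma}\label{lemma:realise}
Let $t>0$ be sufficiently small. Given a board of size $n$ and a program of size $m$, we can construct an $O(1+nt^2)$-packed curve $P$ with $n$ vertices and a curve $Q$ with $O(m)$ vertices in $\mathbb R^3$, such that $d_F(P,Q)\le1$ if the game can be won, and $d_F(P,Q)^2\ge1+t^3/2$ otherwise.
\end{lemma}

\begin{proof}
First, we construct $P$ close to a unit circle around the $z$-axis. Let $\omega=1$ for walls and $\omega=3$ for valleys, and let $\Delta=\min\{1/n,t^2\}$. The $i$-th element of the board becomes the vertex $p$ with angle $\theta=i\Delta\le1$ around the $z$-axis, and with
\[
|p|^2=1-\omega^2t^2+\frac{l^++l^-}2\,t^3,\qquad p_z=\frac{l^--l^+}{4\omega}\,t^2 .
\]
Every edge has length $O(t^2)$ and stays at distance between $\frac12$ and $1$ from the axis. Along an edge traversed in unit time, the angle grows at a rate inversely proportional to the squared distance from the axis, so at rate at least $\Delta/4$. Hence the part of $P$ within an angular range $\phi$ has length $O(\phi t^2/\Delta)$. The part of $P$ in a ball of radius $\rho$ lies in an angular range $O(\rho)$. So $P$ is $O(1+nt^2)$-packed.

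Second, we construct $Q$. An action with sign $\pm$ and parameter $k$ has the \emph{probe} $(0,0,\pm\sqrt{\omega'^2t^2-kt^3})$, where $\omega'=1$ for $\open$ and $\omega'=3$ for $\keep$. The curve $Q$ starts at the \emph{hub} $(-2t^2,0,0)$. For each action, it goes to $(0,0,\pm2t)$, then to the probe, and back to the hub the same way.

Third, we compute distances. Call a point of $P$ \emph{close} to a point $q$ of $Q$ if their distance is at most $1$, and \emph{far} if their squared distance is at least $1+t^3/2$. If $q$ is a probe and $p$ is a vertex, then
\[
|p-q|^2=\begin{cases}1+(l^\pm-k)t^3+O(t^4)&\text{if }\omega=\omega',\\ 1+(\omega'^2-\omega^2)t^2+O(t^3)&\text{otherwise.}\end{cases}
\]
So at an $\open$ probe, the valleys and the opened walls are close and the other walls are far. At a $\keep$ probe, the kept valleys are close and all other vertices are far. Along an edge of length $O(t^2)$, the squared distance drops at most $O(t^4)$ below the smaller of its values at the ends. So at a $\keep$ probe, both edges at a valley that is not kept are entirely far.

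If $q=(-2t^2(1-\sigma),0,\pm2t\sigma)$ with $0\le\sigma\le1$, then
\[
|p-q|^2=1+\big(4\sigma^2+4(1-\sigma)\cos\theta-\omega^2\big)t^2+O(t^3).
\]
Since $\frac12\le\cos\theta\le1$, we have $\frac74\le4\sigma^2+4(1-\sigma)\cos\theta\le4$. So between the hub and $(0,0,\pm2t)$, all walls are far and all valleys are close. Between $(0,0,\pm2t)$ and the probe, the distance to each vertex is monotone, as $p_z=O(t^2)$.

Finally, we argue correctness. Given a winning play, the walker on $P$ waits at the valley of the token and advances only at $\open$ probes. By convexity the leash never exceeds $1$. Conversely, take a walk in which the walker is never far. Place the token in the valley that is not separated from the walker by a wall. The walker can only be at a wall during an action that opens it, and at a $\keep$ probe the token's valley must be kept. This is a winning play.
\end{proof}

All margins in this proof are $\Omega(t^3)$, so the coordinates can be rounded to $O(\log(n/t))$ bits.

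\begin{theorem}\label{theorem:hard3}
Fix $\alpha\ge0$, $\beta>0$ and $\delta>0$ with $\alpha+\frac23\beta\le1$. Suppose that for $c=N^\alpha$ and $\varepsilon=N^{-\beta}$, the Fr\'echet distance between an $O(c)$-packed curve and a general curve in $\mathbb R^3$, with at most $N$ vertices in total, can be $(1+\varepsilon)$-approximated in $O((cN\varepsilon^{-2/3})^{1-\delta})$ time. Then Formula-Pair can be solved in $O(\nu^{2-\delta'}\poly(s))$ time for some $\delta'>0$.
\end{theorem}

The condition on $\alpha$ and $\beta$ says that $cN\varepsilon^{-2/3}\le N^2$. So the theorem covers the range in which Theorem~\ref{theorem:main} is at least as fast as the quadratic algorithm, including constant $c$.

\begin{proof}
Let $\kappa=\alpha+\frac23\beta$ and $t=(10\varepsilon)^{1/3}$. Choose $N=\Theta(\nu s^3)$ large enough to bound the total size of the curves below. If a single track is longer than $N^\kappa$, then $\nu\le\poly(s)$ and we use exhaustive search. Otherwise, split $A$ into $O(N^{1-\kappa})$ groups whose boards have size at most $N^\kappa$. Apply Lemmas~\ref{lemma:game} and~\ref{lemma:realise} to each group and all of $B$. The curve $P$ is $O(1+N^\kappa\varepsilon^{2/3})=O(c)$-packed. The Fr\'echet distance is either at most $1$ or at least $\sqrt{1+5\varepsilon}>1+\varepsilon$, so the approximation decides the game. The total time is $O(N^{1-\kappa}(N+N^{(1+\kappa)(1-\delta)}))=O(N^{2-\kappa}+N^{2-\delta})$.
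\end{proof}

\subsection{Unbounded dimension}\label{section:hardd}

\begin{theorem}\label{theorem:hardd}
Let $0<\delta\le\frac12$. Suppose that the Fr\'echet distance between an $O(1)$-packed curve and a general curve in $\mathbb R^d$ can be $(1+\varepsilon)$-approximated in $(N/\varepsilon)^{1-\delta}\poly(d)$ time. Then, given $A,B\subseteq\{0,1\}^D$ of size $\nu$, one can decide in $\nu^{2-2\delta}\poly(D)$ time whether $\langle a,b\rangle=0$ for some $a\in A$ and $b\in B$.
\end{theorem}

\begin{proof}
Let $\mu=1/(C\nu D)$ for a large constant $C$, and let $A=\{a_1,\ldots,a_\nu\}$. In $\mathbb R^{D+4}$, with last unit vector $e$, put
\[
p_i=\big(\rho_i\cos i\mu,\ \rho_i\sin i\mu,\ -\mu a_i/\sqrt D,\ 0,\ 0\big),\qquad q_b=\big(0,\ 0,\ b/(2\sqrt D),\ \rho_b,\ 0\big),
\]
where $\rho_i,\rho_b\ge0$ are chosen so that $|p_i|^2=\frac34$ and $|q_b|^2=\frac14$. Then $|p_i-q_b|^2=1+\mu\langle a_i,b\rangle/D$. Let $P$ have the vertices $0,\ p_1+\frac34e,\ p_1,\ldots,p_\nu,\ p_\nu-\frac34e,\ 0$. The edges $p_ip_{i+1}$ have length $O(\mu)$ and advance the angle by $\mu$, so $P$ is $O(1)$-packed, as in Lemma~\ref{lemma:realise}. Let $Q$ visit $\frac14e,\ q_b,\ -\frac14e,\ q_b$ for each $b\in B$ in turn.

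Suppose $\langle a_i,b\rangle=0$. The walker on $P$ waits at the origin, goes to $p_i$ while $Q$ is at the copy of $\frac14e$ before $q_b$, and goes to the end of $P$ at the next copy of $-\frac14e$. This gives $d_F(P,Q)\le1$.

Suppose there is no orthogonal pair, and consider a walk with squared leash length at most $\frac54$. When the walker is at $p_1+\frac34e$, the last coordinate of $Q$ must be positive. When it is at $p_\nu-\frac34e$, that coordinate must be negative. In between, $Q$ visits some $q_b$, and the squared distance is then at least $1+\mu/D-O(\mu^2)\ge1+\mu/(2D)$. So an approximation with $\varepsilon=\mu/(10D)$ distinguishes the two cases, and $N/\varepsilon=O(\nu^2D^2)$.
\end{proof}

\section{Conclusion}

We have shown that one $c$-packed curve suffices to approximate the Fr\'echet distance in time linear in the number of vertices and sublinear in $1/\varepsilon$, in every fixed dimension. In the plane, the dependence on $\varepsilon$ is no worse than the best known for two $c$-packed curves. In three dimensions the exponent is $2/3$, and it cannot be lowered without an exponential speed-up for formula satisfiability.

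Several questions remain open. For fixed $d\ge4$, our reduction gives the exponent $2/3$ and our algorithm gives $\gamma_d$, and we do not know the true value. In the plane, we do not know whether any polynomial dependence on $1/\varepsilon$ is necessary. Finally, we do not know whether the term $cN\log\log c$ can be reduced to $cN$.

\begin{thebibliography}{99}
\bibitem{AB} A.~Abboud and K.~Bringmann. Tighter connections between Formula-SAT and shaving logs. In \emph{ICALP}, 2018.
\bibitem{AM} P.~K. Agarwal and J.~Matou\v{s}ek. Ray shooting and parametric search. \emph{SIAM J. Comput.}, 22(4):794--806, 1993.
\bibitem{AG} H.~Alt and M.~Godau. Computing the Fr\'echet distance between two polygonal curves. \emph{Int. J. Comput. Geom. Appl.}, 5:75--91, 1995.
\bibitem{BMO} M.~de~Berg, A.~D. Mehrabi and T.~Ophelders. Data structures for Fr\'echet queries in trajectory data. In \emph{CCCG}, 2017.
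\bibitem{BDHR} L.~Blank, A.~Driemel, S.~Har-Peled and M.~Richter. The quick dog jumps the log. arXiv:2607.09917, 2026.
\bibitem{Bri} K.~Bringmann. Why walking the dog takes time: Fr\'echet distance has no strongly subquadratic algorithms unless SETH fails. In \emph{FOCS}, 2014.
\bibitem{BK} K.~Bringmann and M.~K\"unnemann. Improved approximation for Fr\'echet distance on $c$-packed curves matching conditional lower bounds. \emph{Int. J. Comput. Geom. Appl.}, 27:85--120, 2017. arXiv:1408.1340.
\bibitem{BOS} K.~Buchin, T.~Ophelders and B.~Speckmann. SETH says: Weak Fr\'echet distance is faster, but only if it is continuous and in one dimension. In \emph{SODA}, 2019.
\bibitem{CHHO} J.~Conradi, I.~van~der~Hoog, T.~van~der~Horst and T.~Ophelders. Computing the Fr\'echet distance when just one curve is $c$-packed: A simple almost-tight algorithm. In \emph{SOSA}, 2026. arXiv:2508.10537.
\bibitem{DGRW} L.~Deryckere, J.~Gudmundsson, A.~van~Renssen and S.~Wong. Approximate map matching under realistic assumptions. arXiv:2611.28495, 2026.
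\bibitem{DHW} A.~Driemel, S.~Har-Peled and C.~Wenk. Approximating the Fr\'echet distance for realistic curves in near linear time. \emph{Discrete Comput. Geom.}, 48(1):94--127, 2012.
\bibitem{GMW} J.~Gudmundsson, T.~Mai and S.~Wong. Approximating the Fr\'echet distance when only one curve is $c$-packed. In \emph{ISAAC}, 2024. arXiv:2407.05114.
\bibitem{HRW} I.~van~der~Hoog, E.~Rotenberg and S.~Wong. Data structures for approximate discrete Fr\'echet distance. arXiv:2212.07124.
\bibitem{HKOS} T.~van~der~Horst, M.~van~Kreveld, T.~Ophelders and B.~Speckmann. The geodesic Fr\'echet distance between two curves bounding a simple polygon. arXiv:2501.03834, 2025.
\bibitem{HWZ} H.~Huang, Z.~Wang and S.~Zhang. Constant approximation of Fr\'echet distance in near-linear time. arXiv:2611.00240, 2026.
\bibitem{OAI} OpenAI. The exponential time hypothesis is false. Preprint, \url{https://github.com/openai/math}, October 2026.
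\end{thebibliography}

\end{document}
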